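\documentclass[a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hd}[1]{\bigskip\noindent\textbf{#1}}

\begin{document}

\title{The cohomology of homogeneous spaces:\\ universality, complexity and torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the problem of computing the cohomology of a compact homogeneous space $G/H$ is wild, even when $G/H$ is $2$--connected. Every torsion free connected graded commutative ring of finite rank embeds in the integral cohomology of such a space. Comparing their Betti numbers over any prime field is PSPACE--complete. The largest order of a torsion class on such a space of dimension at most $N$ is $2^{2^{\Theta(N)}}$.

In contrast, when $H$ has maximal rank, every torsion prime of $H^{\ast}(G/H)$ occurs in degree $3$ and can be read off from the coroots.

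\begin{description}
\item 2020 Mathematics Subject Classification: 57T15; 14M15; 68Q17.
\end{description}
\end{abstract}

\section{Introduction}

Throughout, $H$ is a closed connected subgroup of a compact connected Lie group $G$. Cohomology has integer coefficients unless others are shown.

The determination of $H^{\ast}(G/H)$ from the root data of the pair goes back to H. Cartan and A. Borel [Ca, B$_1$]. It has been pursued along two lines. Spectral sequences reduce it, when the groups have no torsion, to the homology of a Koszul complex [Ba, GM, HMS, Mu, F]. Schubert calculus supplies an explicit basis when $G/H$ is a flag variety. Duan and Zhao [DZ$_1$] used that basis to present the Chow rings of seven exceptional Grassmannians, and then the cohomology of the $2$--connected spaces obtained by shrinking $H$ to its semisimple part. The general goal they set is a minimal presentation of $H^{\ast}(G/H)$ for an arbitrary homogeneous space. The answers found in such examples are small, and this suggests three questions:

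\begin{quote}
a) which multiplicative structures can occur in $H^{\ast}(G/H)$?

b) is there an efficient additive description of $H^{\ast}(G/H)$, comparable to the Schubert basis?

c) how large can the torsion be, and when can it be predicted from the roots?
\end{quote}

\noindent We treat them by constructing homogeneous spaces in whose cohomology prescribed relations hold.

Call $(G,H)$ a \textsl{symplectic pair} if both groups are products of compact symplectic groups $Sp(m)$. The space $G/H$ is then $2$--connected.

\hd{Theorem 1.} Let $R=R_0\oplus\cdots\oplus R_D$ be a commutative graded ring, free of finite rank as an abelian group, with $R_0=\Z$.

\begin{quote}
i) For some symplectic pair $(G,H)$ there is an injective ring map $R\rightarrow H^{\ast}(G/H)$ that sends $R_j$ into $H^{4j}(G/H)$.

ii) For some torus $S\subset SU(N)$ there is an injective ring map $R\otimes\Q\rightarrow H^{\ast}(SU(N)/S;\Q)$ that multiplies degrees by a constant.
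\end{quote}

As an input to an algorithm, a symplectic pair is given by the ranks of its factors, in unary, and by the weights of $H$ on the defining representation of each factor of $G$. Write $b_d(M;k)=\dim_k H^d(M;k)$.

\hd{Theorem 2.} Fix $k=\Q$ or $k=\F_p$. The following problem is PSPACE--complete under polynomial time many--one reductions:

\begin{quote}
given $d$ and symplectic pairs $(G,H)$, $(G',H')$, decide whether $b_d(G/H;k)=b_d(G'/H';k)$.
\end{quote}

A Schubert basis is indexed by words of polynomial length that can be recognized in polynomial time. A basis theorem of this kind for all homogeneous spaces would put their Betti numbers in the counting class $\#\mathrm{P}$. Theorem 2 therefore implies

\hd{Corollary.} No such basis theorem holds for the spaces of symplectic pairs, over any prime field, unless $\mathrm{PSPACE}=\mathrm{P}^{\#\mathrm{P}}$.

\bigskip

Torsion is unbounded on the $7$--dimensional spaces $SU(3)/S^1$ [AW]. On the other hand, there are only finitely many $2$--connected compact homogeneous spaces in each dimension (cf. [T]). Let $\tau(N)$ be the largest order of a torsion class in the cohomology of such a space of dimension at most $N$.

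\hd{Theorem 3.} There are constants $c,C>0$ so that, for all large $N$,
\[
2^{2^{cN}}\leq\tau(N)\leq 2^{2^{CN}}.
\]
Moreover, for each fixed prime $p$, a class of order $p^{2^n}$ occurs on the space of a symplectic pair of dimension $O(n)$.

\bigskip

The situation changes when the ranks agree. If $H$ contains a maximal torus $T$ of $G$, write $Q(H)\subset Q(G)$ for the lattices spanned by the coroots, and $W(H)$ for the Weyl group of $H$. No assumption on the torsion of $G$ or $H$ is made in the next result.

\hd{Theorem 4.} If $T\subset H\subset G$, the following conditions on a prime $p$ are equivalent:

\begin{quote}
i) $H^{\ast}(G/H)$ has no $p$--torsion;

ii) $H^{3}(G/H)$ has no $p$--torsion;

iii) $Q(G)/Q(H)$ has no $p$--torsion.
\end{quote}

\noindent When they hold, $H^{\ast}(G/H;\Z_{(p)})=H^{\ast}(G/T;\Z_{(p)})^{W(H)}$.

\bigskip

The plan is as follows. \S 2 recalls the collapse theorem and constructs the symplectic pairs we use. \S 3 is algebraic: it reduces arbitrary multilinear relations to those which these pairs can impose. \S 4 writes computations as multilinear relations. Theorems 1--3 are proved in \S 5 and Theorem 4 in \S 6. Earlier work, and the limits of our results, are discussed in \S 7.

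\section{Symplectic pairs}

\textbf{2.1. The characteristic subring.} For the inclusion $i:H\rightarrow G$ put
\[
A(G/H)=H^{\ast}(BH)/\left\langle (Bi)^{\ast}H^{>0}(BG)\right\rangle ,
\]
where $\left\langle\ \right\rangle$ denotes the ideal generated by a subset. We need the following case of the collapse theorem [GM, Mu]; see also [HMS].

\hd{Lemma 1 (Collapse theorem).} \textsl{Assume that $H^{\ast}(BG)$ and $H^{\ast}(BH)$ are polynomial rings on generators of even degree, and let $k$ be $\Z$ or a field. The Eilenberg--Moore spectral sequence of $G/H\rightarrow BH\rightarrow BG$ collapses at $E_2$, and additively}
\begin{equation}
H^{\ast}(G/H;k)\cong\mathrm{Tor}_{H^{\ast}(BG;k)}(k,H^{\ast}(BH;k)). \tag{2.1}
\end{equation}
\textsl{In particular the edge map $A(G/H)\otimes k\rightarrow H^{\ast}(G/H;k)$, which is a ring map, is injective.}$\square$

\bigskip

The hypothesis holds for tori and for special unitary groups. It holds for symplectic pairs because $H^{\ast}(BSp(m))=\Z[q_1,\ldots,q_m]$, where $q_j\in H^{4j}$ is the $j^{th}$ symplectic Pontryagin class. The total class $q=1+q_1+\cdots$ of a quaternionic representation satisfies $q(E\oplus E')=q(E)q(E')$.

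\bigskip

\textbf{2.2. Imposing relations.} Let $Y$ be a finite set of variables. They have degree $1$ as polynomials, and will have degree $4$ as cohomology classes. For a linear form $\ell=\sum a_y y$ with integer coefficients set $\left\Vert\ell\right\Vert=\sum|a_y|$, and let $e_j(\ell)$ be the component of degree $j$ of $\prod_y(1+a_y y)$.

\hd{Definition 1.} A \textsl{condition} on $Y$ is a pair $(\ell,d)$, where $\ell\neq0$ is such a form and $d\geq1$ is an integer.

\hd{Lemma 2.} \textsl{Every finite list $\mathcal{C}$ of conditions determines a symplectic pair $(G,H)$ with}
\begin{equation}
A(G/H)=\Z[Y]/\left\langle y^2,\ e_j(\ell)\mid y\in Y,\ (\ell,d)\in\mathcal{C},\ j\geq d\right\rangle , \tag{2.2}
\end{equation}
\begin{equation}
\dim G/H=4|Y|+\sum_{(\ell,d)\in\mathcal{C}}\left\Vert\ell\right\Vert(2\left\Vert\ell\right\Vert+4d-3). \tag{2.3}
\end{equation}

\noindent\textbf{Proof.} With $Sp(0)$ the trivial group, take
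\[
G=Sp(2)^{Y}\times\prod_{\mathcal{C}}Sp(\left\Vert\ell\right\Vert+d-1),\qquad
H=(Sp(1)\times Sp(1))^{Y}\times\prod_{\mathcal{C}}Sp(d-1).
\]
Let $V_y$, $V'_y$ be the defining representations of the two factors $Sp(1)$ indexed by $y$. For $\gamma=(\ell,d)\in\mathcal{C}$ let $U_\gamma$ be that of the corresponding $Sp(d-1)$, and put
\[
E_\gamma=\bigoplus_{a_y>0}(V'_y)^{\oplus a_y}\oplus\bigoplus_{a_y<0}V_y^{\oplus|a_y|}.
\]
Map $H$ to the factors of $G$ by the representations $V_y\oplus V'_y$ and $E_\gamma\oplus U_\gamma$. This map is injective, and (2.3) follows from $\dim Sp(m)=m(2m+1)$.

Write $y=q_1(V_y)$. The relation $q(V_y)q(V'_y)=1$ says that $q_1(V'_y)=-y$ and $y^2=0$. Modulo these, $q(E_\gamma)=\prod(1-a_y y)$, with inverse $\prod(1+a_y y)$. Hence $q(E_\gamma)q(U_\gamma)=1$ is equivalent to $q(U_\gamma)=\prod(1+a_y y)$. In degrees $j<d$ this eliminates the generators $q_j(U_\gamma)$. In degrees $j\geq d$ it reads $e_j(\ell)=0$.$\square$

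\bigskip

We denote this space by $M(\mathcal{C})$. It projects onto $(Sp(2)/Sp(1)^2)^Y=(S^4)^Y$. The classes $y$ and the bundles $E_\gamma$ are pulled back along this projection.

\hd{Example 1.} For $Y=\{y,z\}$ and the single condition $(ay+z,2)$ with $a>0$, the ring (2.2) is $\Z[y,z]/\left\langle y^2,z^2,ayz\right\rangle$. Thus $H^8(M(\mathcal{C}))$ contains a class of order $a$.$\square$

\section{Multilinear rings}

\textbf{3.1. Decomposable relations.} Suppose that $Y=Y_1\sqcup\cdots\sqcup Y_n$ is divided into \textsl{blocks}. Let $\Z\{Y\}$ be the quotient of $\Z[Y]$ by all products $yy'$ with $y,y'$ in the same block, including the squares. It has a basis consisting of the monomials that contain at most one variable from each block. The \textsl{support} of such a monomial is the set of blocks it meets.

\hd{Definition 2.} A \textsl{multilinear form} is an integral combination of basis monomials with a common nonempty support. It is \textsl{decomposable} if it is a product of linear forms, one in each block of its support. A \textsl{multilinear ring} is a ring presented as $B=\Z\{Y\}/\left\langle f_1,\ldots,f_s\right\rangle$, with the $f_j$ nonzero multilinear forms.

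\bigskip

The \textsl{size} of a form is its degree times the sum of the absolute values of its coefficients. The size of $B$ is $|Y|$ plus the sizes of the $f_j$. A family of multilinear rings is \textsl{bounded} if a single constant bounds the cardinalities of the blocks, the sizes of the $f_j$, and the number of $f_j$ whose support contains a given block.

\hd{Lemma 3.} \textsl{If all the $f_j$ are decomposable, then $B=A(M(\mathcal{C}))$ for a list $\mathcal{C}$ of conditions on $Y$.}

\noindent\textbf{Proof.} Take the condition $(y+y',2)$ for any two distinct variables in the same block. Together with the squares, these give the relations of $\Z\{Y\}$. For each relation $\lambda_1\cdots\lambda_d$ of $B$ take $(\ell,d)$ with $\ell=\lambda_1+\cdots+\lambda_d$. In $\Z\{Y\}$ one has $\sum_j e_j(\ell)=\prod_i(1+\lambda_i)$. So $e_d(\ell)=\lambda_1\cdots\lambda_d$, and $e_j(\ell)=0$ for $j>d$. Now apply (2.2).$\square$

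\bigskip

\textbf{3.2. Splitting a relation.} Let $B$ be a multilinear ring, and let $f$ be a further multilinear form of degree $d\geq2$. Number the blocks so that
\[
f=\sum_{k=1}^{r}c_k\,y_{k1}\cdots y_{kd},\qquad y_{ki}\in Y_i.
\]
Enlarge $Y$ to $Y'$ by adding one variable $u_i$ to $Y_i$ for each $i<d$, and $r$ variables $z_1,\ldots,z_r$ to $Y_d$. Let $B'$ be the quotient of $\Z\{Y'\}$ by the relations of $B$ and by the decomposable forms
\begin{align}
& y_{k1}\cdots y_{k,d-1}(y_{kd}-z_k), && 1\leq k\leq r; \tag{3.1}\\
& (y_{ki}-u_i)z_k, && 1\leq k\leq r,\ 1\leq i<d; \tag{3.2}\\
& u_1\cdots u_{d-1}(c_1z_1+\cdots+c_rz_r). \tag{3.3}
\end{align}

\noindent\textbf{Lemma 4.} \textsl{The inclusion $Y\subset Y'$ induces a ring map $B/\left\langle f\right\rangle\rightarrow B'$ that has an additive left inverse.}

\noindent\textbf{Proof.} By (3.1) and (3.2) we have $y_{k1}\cdots y_{kd}=u_1\cdots u_{d-1}z_k$ in $B'$. Hence $f=0$ in $B'$ by (3.3), and the ring map exists.

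Define ring maps $\sigma_0,\ldots,\sigma_r:\Z\{Y'\}\rightarrow\Z\{Y\}$ that fix $Y$, as follows. The map $\sigma_0$ kills all new variables. For $k\geq1$ put
\[
\sigma_k(u_i)=y_{ki},\qquad \sigma_k(z_k)=y_{kd},\qquad \sigma_k(z_l)=0\ \ (l\neq k).
\]
They are well defined since they respect the blocks. A basis monomial $\mu$ of $\Z\{Y'\}$ contains at most one of the $z_k$. Set $\rho(\mu)=\sigma_k(\mu)$ if it contains $z_k$, and $\rho(\mu)=\sigma_0(\mu)$ if it contains none. Extend $\rho$ additively. It is the identity on $\Z\{Y\}$.

The map $\rho$ is $\Z\{Y\}$--linear. Indeed, let $y\in Y$, and let $\sigma_k$ be the map assigned to $\mu$. Either $y\mu=0$, or $y\mu$ is a basis monomial to which the same $\sigma_k$ is assigned. In both cases $\rho(y\mu)=\sigma_k(y\mu)=y\rho(\mu)$.

We now apply $\rho$ to the ideal defining $B'$.

\begin{quote}
a) By linearity, a multiple of a relation of $B$ goes to a multiple of the same relation.

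b) Every monomial in a multiple of (3.2) contains $z_k$. So $\rho$ agrees on it with $\sigma_k$, which kills (3.2).

c) The forms (3.1) and (3.3) have support $\{1,\ldots,d\}$, so all new variables annihilate them. Their multiples are therefore multiples by elements of $\Z\{Y\}$. Finally, $\rho$ sends (3.1) to $0$ and (3.3) to $f$.
\end{quote}

\noindent Thus $\rho$ descends to the required map $B'\rightarrow B/\left\langle f\right\rangle$.$\square$

\bigskip

\textbf{3.3. Realization.} The next result is the source of our examples.

\hd{Lemma 5.} \textsl{From a multilinear ring $B$ one can construct, in time polynomial in its size, a list $\mathcal{C}$ of conditions on a set of variables containing $Y$, together with its symplectic pair, so that $y\mapsto q_1(V_y)$ defines an injective ring map}
\[
B\otimes k\rightarrow H^{\ast}(M(\mathcal{C});k)
\]
\textsl{for $k=\Z$ and for every field $k$. In a bounded family, $\dim M(\mathcal{C})=O(n)$, where $n$ is the number of blocks.}

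\noindent\textbf{Proof.} Relations of degree $1$ are decomposable. Apply Lemma 4 once to each original relation $f$ of higher degree, taking for the ring in that lemma the one defined by all the other relations present at that stage. We arrive at a ring $B''$ with decomposable relations, and at a ring map $B\rightarrow B''$ with an additive left inverse. This map stays injective after tensoring with $k$. Lemmas 3 and 1 now give the embedding.

A relation of degree $d$ with $r$ terms contributes $d+r-1$ variables and $rd+1$ decomposable relations, all within its own support. Each resulting condition has $\left\Vert\ell\right\Vert\leq d+\sum|c_k|$. Hence the construction takes polynomial time. In a bounded family the blocks stay bounded, and $\mathcal{C}$ consists of $O(n)$ conditions with $\left\Vert\ell\right\Vert$ and $d$ bounded. The last assertion follows from (2.3).$\square$

\section{Computations as relations}

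Encoding the steps of a machine by binomials is an idea of commutative algebra, for which we refer to Mayr and Meyer [MM]. We need a multilinear form of it.

\bigskip

\textbf{4.1. The ring of a machine.} Let $\Sigma$ be a finite alphabet, some of whose letters are called \textsl{heads}. A \textsl{configuration} is a word in $\Sigma^n$ with exactly one head. A \textsl{rule} replaces specified letters, in one specified cell or in two specified adjacent cells, by other letters. Each side of a rule contains exactly one head. A \textsl{machine} is a set of rules of which at most one applies to any configuration $w$. If one does, we write $w'$ for the result.

Introduce blocks $Y_i=\{y_{i,\sigma}\mid\sigma\in\Sigma\}$, $1\leq i\leq n$. Configurations and the sides of rules then become monomials. Given an integer $\kappa\geq1$ and a set $J$ of variables whose letters are heads, let $B(\kappa,J)$ be the multilinear ring with the relations
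\begin{equation}
(\text{left side})-\kappa\,(\text{right side})\ \text{ for each rule};\qquad y\ \text{ for each }y\in J. \tag{4.1}
\end{equation}

\noindent\textbf{Lemma 6.} \textsl{The subgroup of $B(\kappa,J)$ spanned by the configurations is presented by the relations $w=\kappa w'$, whenever $w'$ is defined, and $w=0$, whenever $w$ contains a variable from $J$.}

\noindent\textbf{Proof.} The ring is bigraded by the degree and by the number of heads, and the subgroup is its component of bidegree $(n,1)$. Each relation (4.1) has one head. So its multiples in this bidegree are obtained by filling the remaining cells with letters that are not heads.$\square$

\bigskip

\textbf{4.2. Detecting acceptance.} Consider a deterministic Turing machine which, on a given input, halts without leaving $n$ cells. Its letters are the tape symbols, and its heads are the pairs (state, tape symbol). Its transitions give the rules; we omit those that would leave the $n$ cells. No rule applies in the accepting or in the rejecting state. Let $J$ consist of the variables whose state is rejecting, and let $w_0$ be the initial configuration.

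\hd{Lemma 7.} \textsl{If the machine rejects, then $w_0=0$ in $B(1,J)$. If it accepts, then $w_0\neq0$ in $B(1,J)\otimes k$ for every field $k$.}

\noindent\textbf{Proof.} In the first case $w_0$ equals a rejecting configuration. For the second, assign $1$ to each configuration whose run reaches the accepting state, and $0$ to the others. By Lemma 6 this defines a homomorphism to $\Z$ from the summand of bidegree $(n,1)$. Its value on $w_0$ is $1$.$\square$

\bigskip

\textbf{4.3. A counter.} Let $n\geq2$. Take the letters $0,1$ and the heads $\mathsf{S},\mathsf{C}_0,\mathsf{C}_1,\mathsf{R}_0,\mathsf{R}_1$. With $a,b\in\{0,1\}$, the rules are

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
rule & where it applies & purpose \\ \hline
$0\,\mathsf{S}\rightarrow\mathsf{S}\,0$ & any adjacent cells & check for zeros \\ \hline
$\mathsf{S}\rightarrow\mathsf{C}_0$ & cell $1$ & start counting \\ \hline
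$\mathsf{C}_1\,b\rightarrow0\,\mathsf{C}_b$ & any adjacent cells & carry \\ \hline
$\mathsf{C}_0\rightarrow\mathsf{R}_1$ & any cell & end the carry \\ \hline
$b\,\mathsf{R}_a\rightarrow\mathsf{R}_b\,a$ & any adjacent cells & return \\ \hline
$\mathsf{R}_a\rightarrow\mathsf{C}_a$ & cell $1$ & add $1$ again \\ \hline
\end{tabular}
\end{center}

\noindent For a fixed prime $p$ put $B_n=B(p,\{y_{n,\mathsf{S}}\})$. These rings form a bounded family.

\hd{Lemma 8.} \textsl{The ring $B_n$ contains an element of order $p^{2^n}$.}

\noindent\textbf{Proof.} Start from $w_0=0\cdots0\,\mathsf{S}$. The head moves to cell $1$. The machine then counts from $0$ to $2^n-1$, with the lowest digit in cell $1$, and stops at $t=0\cdots0\,\mathsf{C}_1$. This run has $L\geq2^n$ steps.

Let $\Omega$ be the set of configurations whose run ends at $t$. A configuration $w\neq t$ lies in $\Omega$ if and only if $w'$ is defined and lies in $\Omega$. So $\Omega$ spans a direct summand of the group in Lemma 6. The relations $w=pw'$ eliminate all of its generators except $t$, and give $w_0=p^Lt$.

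Any configuration other than $w_0$ with $\mathsf{S}$ in cell $n$ contains a letter $1$. Its run stops when $\mathsf{S}$ meets such a letter, so it is not in $\Omega$. Thus the only further relation is $w_0=0$, and the summand is cyclic of order $p^L$.$\square$

\section{Proofs of Theorems 1--3}

\noindent\textbf{Proof of Theorem 1, i).} Choose a basis of each $R_j$. We use $D$ blocks. For each nonempty $I\subset\{1,\ldots,D\}$, each basis element $b$ of $R_{|I|}$ and each $i\in I$, place a variable $y_{I,b,i}$ in block $i$. Put $m_I(b)=\prod_{i\in I}y_{I,b,i}$, and extend $m_I$ linearly to $R_{|I|}$. Let $B$ be the multilinear ring with the relations
\begin{equation}
m_I(b)\,m_{I'}(b')-m_{I\cup I'}(bb'),\qquad I\cap I'=\emptyset. \tag{5.1}
\end{equation}
Define $\varphi:R\rightarrow B$ by $\varphi(1)=1$ and
\[
\varphi(x)=j!\sum_{|I|=j}m_I(x),\qquad x\in R_j,\ j\geq1.
\]
The product $m_I(x)m_{I'}(x')$ vanishes when $I$ meets $I'$. A set of cardinality $j+j'$ splits into parts of cardinalities $j$ and $j'$ in $(j+j')!/(j!\,j'!)$ ways. Hence $\varphi$ is a ring map by (5.1). In view of Lemma 5 it remains to show that $\varphi$ is injective.

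Call a basis monomial \textsl{complete} if, whenever it contains some $y_{I,b,i}$, it is divisible by $m_I(b)$. Such a monomial is uniquely a product $m_{I_1}(b_1)\cdots m_{I_t}(b_t)$. Let $\varepsilon:\Z\{Y\}\rightarrow R$ send it to $b_1\cdots b_t$, and send the other basis monomials to $0$.

Let $g$ be a relation (5.1), and let $\mu$ be a basis monomial whose support is disjoint from that of $g$. If $\mu$ is complete, then $\varepsilon(g\mu)=\varepsilon(g)\varepsilon(\mu)=0$. Otherwise $\mu$ contains some $y_{I,b,i}$ but not $y_{I,b,i'}$. The monomials of $g$ are complete and miss block $i$, so they do not contain $y_{I,b,i'}$ either. Hence no monomial of $g\mu$ is complete, and again $\varepsilon(g\mu)=0$. Thus $\varepsilon$ descends to $B$. Since $\varepsilon\varphi(x)=j!\binom{D}{j}x$ for $x\in R_j$, and $R$ is torsion free, $\varphi$ is injective.$\square$

\hd{Proof of Theorem 1, ii). Step 1.} Write $R\otimes\Q=\Q[x_1,\ldots,x_n]/\left\langle f_1,\ldots,f_s\right\rangle$, with $x_i$ of degree $d_i$ and the $f_j$ homogeneous. Let $S$ be a torus whose character lattice $\Lambda$ has the basis $y_0,\ldots,y_n,t$. Put
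\[
\theta=y_0^2+\cdots+y_n^2+t^2,\qquad P=\Q[y_0,\ldots,y_n,t]/\left\langle\theta\right\rangle .
\]
Choose integers $a_j\geq0$ so that the forms $g_j=t^{a_j}f_j(y_1^{d_1},\ldots,y_n^{d_n})$ have distinct degrees, all at least $3$. For $a\geq\max a_j$ the substitution $x_i\mapsto(t^ay_i)^{d_i}$ defines a ring map
\begin{equation}
R\otimes\Q\rightarrow P/\left\langle g_1,\ldots,g_s\right\rangle . \tag{5.2}
\end{equation}
This map is injective. Indeed, $P$ is free over $\Q[y_1,\ldots,y_n,t]$, so we may discard $y_0$. We then set $t=1$ and use that $\Q[y_1,\ldots,y_n]$ is free over $\Q[y_1^{d_1},\ldots,y_n^{d_n}]$.

\textbf{Step 2.} Take $e$ at least as large as $(a+1)D$ and all $\deg g_j$. For $\lambda\in\Lambda$ put
\[
v(\lambda)=(\lambda,\lambda^2,\ldots,\lambda^e)\in V=P_1\oplus\cdots\oplus P_e.
\]
We claim that every element of $V$ is a non--negative rational combination of the $v(\lambda)$. Otherwise some nonzero real linear functional $\phi=(\phi_1,\ldots,\phi_e)$ is non--negative on all of them. Let $d$ be the largest index with $\phi_d\neq0$. The form $h(\lambda)=\phi_d(\lambda^d)$ is nonzero, since the $\lambda^d$ span $P_d$. Replacing $\lambda$ by its large multiples shows that $h\geq0$ on $\Lambda$, hence on $\Lambda\otimes\mathbb{R}$. But $h$ is harmonic, because the Laplacian of $\lambda^d$ in the coordinates of $\lambda$ is a multiple of $\theta$. Its mean on the unit sphere is therefore $h(0)=0$, a contradiction.

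\textbf{Step 3.} Apply the claim to $\sum g_j-\sum v(y_i)-v(t)$ and clear denominators. We obtain a list $\lambda_1,\ldots,\lambda_N$ of characters, containing a basis of $\Lambda$, with
\[
v(\lambda_1)+\cdots+v(\lambda_N)=c\,(g_1+\cdots+g_s),\qquad c>0.
\]
Let $p_d=\sum\lambda_i^d$. Since $p_1=0$, the list embeds $S$ in $SU(N)$. The form $p_2$ is a multiple of $\theta$, and is nonzero since it is positive definite. It follows that
\[
A(SU(N)/S)\otimes\Q=\Q[y_0,\ldots,y_n,t]/\left\langle p_2,p_3,\ldots\right\rangle
\]
is a quotient of $P/\left\langle g_1,\ldots,g_s\right\rangle$ which agrees with it in degrees $\leq e$. The image of (5.2) lies in these degrees. Lemma 1 completes the proof.$\square$

\hd{Proof of Theorem 2. Step 1.} We show that the Betti numbers can be computed in polynomial space. Let $s$ be the length of the input. The right side of (2.1) is the homology of the Koszul complex
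\[
H^{\ast}(BH;k)\otimes\textstyle\bigwedge(v_1,\ldots,v_r),
\]
in which the differentials of the $v_\alpha$ are the images of the polynomial generators of $H^{\ast}(BG)$. In degrees at most $\dim G/H+1$ its monomial basis has $2^{s^{O(1)}}$ elements.

Up to sign, the image of each generator is an elementary symmetric function in squares of the given weights. Its coefficients are found in polynomial space by direct summation. Rewriting it in the generators of $H^{\ast}(BH)$ amounts to solving a linear system of size $2^{s^{O(1)}}$. Determinants, and ranks over $k$, can be computed in space polylogarithmic in the bit size of the matrix [Be, M]. Recomputing the entries whenever they are needed, we obtain $b_d(G/H;k)$ in space $s^{O(1)}$.

\textbf{Step 2.} Fix a language in PSPACE and a Turing machine that decides it in polynomial space. For a given input, form the ring $B(1,J)$ of \S 4.2. Its number $n$ of blocks and its size are polynomial in the length of the input. Let $M=M(\mathcal{C})$ be given by Lemma 5. By Lemma 7,
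\begin{equation}
w_0\neq0\ \text{ in }H^{4n}(M;k)\ \text{ if and only if the machine accepts.} \tag{5.3}
\end{equation}
Let $\ell$ be the sum of the $n$ variables in $w_0$. Add the condition $\gamma=(\ell,n)$ to $\mathcal{C}$, and call the resulting space $M'$. Both symplectic pairs are constructed in polynomial time.

\textbf{Step 3.} The projection $M'\rightarrow M$ is the bundle associated to $E_\gamma$ whose fibre is the Stiefel manifold $F=Sp(2n-1)/Sp(n-1)$. This fibre is $(4n-2)$--connected, with $H^{4n-1}(F)=\Z$. With coefficients in $k$ we get the exact sequence
\[
0\rightarrow H^{4n-1}(M)\rightarrow H^{4n-1}(M')\rightarrow k\overset{\delta}{\rightarrow}H^{4n}(M)\rightarrow H^{4n}(M').
\]
The bundle is pulled back from the product of the $n$ spheres indexed by the variables in $w_0$. The top cohomology of that product is spanned by $w_0$. By naturality, the image of the transgression $\delta$ lies in $k\,w_0$. Conversely, $w_0=e_n(\ell)$ vanishes on $M'$ by (2.2), so it lies in the image of $\delta$.

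Thus $b_{4n-1}(M';k)=b_{4n-1}(M;k)$ if and only if $w_0\neq0$. By (5.3) this is the required reduction.$\square$

\hd{Proof of Theorem 3.} Lemmas 5 and 8 give the last assertion, and with $p=2$ the lower bound. For the upper bound let $M=G/H$ be any $2$--connected compact homogeneous space of dimension at most $N$.

\textbf{Step 1.} Since $M$ is simply connected, we may take $G$ semisimple and simply connected, acting with finite kernel [O]. Then $H$ is connected and $\pi_1(H)=\pi_2(M)=0$, so $H$ is semisimple. Choose maximal tori $S\subset T$ of $H$ and $G$. The principal orbits of $T$ on $M$ have dimension $r=\dim T$, so $r\leq N$.

The kernel of $H^{\ast}(G/H)\rightarrow H^{\ast}(G/S)$ is annihilated by $\chi(H/S)=|W(H)|\leq N^{O(N)}$. This is seen by multiplying with the Euler class along the fibres and integrating over them. It therefore suffices to bound the torsion of $H^d(G/S)$ for $d\leq N$.

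\textbf{Step 2.} Let $K$ be the character lattice of $T/S$. It consists of the weights of $G$ that vanish on the simple coroots of $H$. Each such coroot belongs to an $\mathfrak{sl}_2$--triple. By Dynkin's theorem [CM, Ch. 3] it is conjugate under $W(G)$ to an element on which the simple roots take values in $\{0,1,2\}$. Hence all roots, and so all fundamental weights, take values of absolute value at most $N^{O(1)}$ on it.

In the basis of fundamental weights, $K$ is thus the kernel of an integer matrix with at most $N$ rows and columns and with entries bounded by $N^{O(1)}$. Consequently it has a basis with coordinates bounded by $2^{N^{O(1)}}$ [S, Ch. 5].

\textbf{Step 3.} The Serre spectral sequence of the torus bundle $G/S\rightarrow G/T$ has
\[
E_2=H^{\ast}(G/T)\otimes\textstyle\bigwedge K,
\]
and $d_2$ sends each character to its first Chern class. The ring $H^{\ast}(G/T;\Q)$ is generated by $r$ classes of degree $2$. So in total degrees $\leq N$ the group $E_2$ is free of rank at most $2^{N+r}\cdot2^r\leq8^N$.

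Use the Schubert basis and the basis of $K$ from Step 2. By the Chevalley formula [BGG], each entry of $d_2$ is zero or, up to sign, the value of a basis element of $K$ on a coroot. The entries are therefore bounded by $2^{N^{O(1)}}$. The torsion of $E_3$ embeds in that of the cokernel of $d_2$. The order of the latter divides any nonzero minor of maximal size. In total degree $d\leq N$ it is thus at most
\begin{equation}
(8^N)!\;2^{N^{O(1)}8^N}\leq2^{2^{O(N)}}. \tag{5.4}
\end{equation}

Since $G/T$ is formal, $(E_2\otimes\Q,d_2)$ computes $H^{\ast}(G/S;\Q)$. Hence the later differentials have finite images, and the torsion of each later page is a subquotient of the torsion of the page before. So (5.4) bounds the order of the torsion of $E_\infty$ in degree $d$, and therefore that of $H^d(G/S)$.$\square$

\section{Subgroups of maximal rank}

We recall two facts. First, the mod $p$ cohomology of the complete flag manifold of an irreducible root system is generated in degree $2$, unless $p$ is a \textsl{torsion prime} of that system [B$_2$, D]. These primes are

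\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
$A_n$, $C_n$ & $B_n$ $(n\geq3)$, $D_n$ $(n\geq4)$, $G_2$ & $F_4$, $E_6$, $E_7$ & $E_8$ \\ \hline
none & $2$ & $2,3$ & $2,3,5$ \\ \hline
\end{tabular}
\end{center}

\noindent Second, for connected groups $T\subset K\subset L$, the Serre spectral sequence of $L/T\rightarrow L/K$ shows that

\begin{enumerate}
\item[(6.1)] \textsl{if $L/K$ has only even dimensional cells, then $H^{\ast}(L/T;\F_p)\rightarrow H^{\ast}(K/T;\F_p)$ is surjective.}
\end{enumerate}

\noindent\textbf{Proof of Theorem 4.} The subgroup $H$ contains the centre of $G$, and $G/H$ is a product over the simple factors of $G$ [BS]. We may therefore assume that $G$ is simple and simply connected, and that $H\neq G$. Then
\[
H_2(G/H)=\pi_1(H)=Q(G)/Q(H).
\]
The torsion of this group is that of $H^3(G/H)$. So i) implies ii), and ii) is equivalent to iii).

Assume iii). It suffices to show that
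\begin{equation}
H^{\ast}(G/T;\F_p)\rightarrow H^{\ast}(H/T;\F_p)\ \text{ is surjective.} \tag{6.2}
\end{equation}
Indeed, the same then holds over $\Z_{(p)}$. By the Leray--Hirsch theorem, $H^{\ast}(G/H;\Z_{(p)})$ is a direct summand of the free module $H^{\ast}(G/T;\Z_{(p)})$. This gives i). The summand agrees rationally with the invariants of $W(H)$ [B$_1$], and hence equals them.

\textbf{Step 1.} The map $H_2(H/T)\rightarrow H_2(G/T)$ is the inclusion $Q(H)\subset Q(G)$. By iii) it is injective mod $p$. So (6.2) holds in degree $2$.

Let $\Psi$ be the union of those components of the root system of $H$ for which $p$ is a torsion prime. Let $K\subset H$ be the connected subgroup containing $T$ with root system $\Psi$. Then $H/T=K/T\times X$, where $H^{\ast}(X;\F_p)$ is generated in degree $2$. This ring therefore lies in the image of (6.2). By the graded Nakayama lemma, it remains to show that $H^{\ast}(G/T;\F_p)$ maps onto $H^{\ast}(K/T;\F_p)$. We may assume $\Psi\neq\emptyset$.

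Let $L$ be the centralizer of the identity component of the centre of $K$. Its roots are the roots of $G$ in the rational span of $\Psi$, and $G/L$ is a flag variety. Since $Q(K)$ is a direct summand of $Q(H)$, condition iii) implies that the index $\iota=[Q(L):Q(K)]$ is prime to $p$.

\textbf{Step 2.} Using the list of subgroups in [BS], we join $K$ to $G$ by a chain of subgroups to which (6.1) applies. If $G$ has type $A_n$, $C_n$ or $G_2$, all components of $H$ have type $A$ or $C$, so $\Psi=\emptyset$. Three cases remain.

\begin{quote}
a) $G$ has type $D_n$ or $E_n$. The components of $\Psi$ have type $D$ or $E$, and at most one has type $E$. Hence the discriminant of $Q(K)$ is $4^ae$ with $e\in\{1,2,3\}$, and $a=0$ if $p$ is odd. It is divisible by $\iota^2$. As $\iota$ is prime to $p$, we get $\iota=1$. A simply laced root lattice determines its roots, so $K=L$.

b) $G$ has type $B_n$. Then $p=2$, and $\Psi$ is the root system of a product of $t\geq1$ groups $SO(m_i)$ with $m_i\geq7$. The root system of $L$ is $B_m$ with $m=\sum\lfloor m_i/2\rfloor$. The coroot lattice of $SO(m_i)$ consists of the vectors in $\Z^{\lfloor m_i/2\rfloor}$ with even sum. So $\iota=2^{t-1}$, which forces $t=1$. Then $L/K$ is a point or the sphere $S^{2m}$.

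c) $G$ has type $F_4$. Then $\Psi$ is $B_3$, $D_4$ or $B_4$, and $K$ lies in a subgroup $Spin(9)$. The quotient $F_4/Spin(9)$ is the octonionic projective plane. Inside $Spin(9)$ we use the chain found in b) for $t=1$.
\end{quote}

\noindent This establishes (6.2).$\square$

\section{Remarks}

\textbf{7.1. Comparison with the classical methods.} The groups in Theorem 2 have no torsion. Thus Cartan's model applies to our spaces, and so do its integral refinements [Ba, GM, HMS, Mu, F]. The difficulty identified here lies in taking the homology of the model. It is independent of the difficulty caused by torsion in $G$, which Schubert calculus overcomes in [DZ$_1$, DZ$_2$]. The upper bound in Theorem 3 follows the approach of [DZ$_1$], where a circle bundle over a flag variety is analysed in the Schubert basis.

\bigskip

\textbf{7.2. What is not settled.} Theorem 1 produces subrings; it does not characterize the rings $H^{\ast}(G/H)$ themselves. The groups $G$ in Theorem 2, and in the lower bound of Theorem 3, have many simple factors. We do not know whether these two statements hold with $G$ simple. Theorem 4 does not compute the $p$--torsion when it is present.

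Our results also leave open the positivity problem for flag varieties. In type $A$, Lam [L] has given a counting rule for the structure constants, and Hodges and Yin [HY] have proved that they lie in $\#\mathrm{P}$. We know of no analogue of the latter theorem for complete flags in types $B$, $C$ and $D$. The Corollary in \S 1 says that for general homogeneous spaces a rule of this kind is unlikely even for the Betti numbers.

\bigskip

\textbf{7.3. Earlier work.} Garv\'{\i}n and Lechuga [GL] proved that the Betti numbers of an elliptic space, given by an arbitrary Sullivan model, are NP--hard to compute; see also Amann [A]. PSPACE--hardness of Betti numbers is due to B\"{u}rgisser and Cucker [BC] for real algebraic sets, and to Scheiblechner [Sc] for complex projective varieties. In those settings the equations can be chosen freely. On a homogeneous space they must be the full set of characteristic classes of representations of $H$. Lemmas 2--5 deal with this constraint.

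Theorem 1 is in the spirit of Vakil's universality theorems [V]. Torsion that is doubly exponential in the number of vertices was found by Kalai [K] for simplicial complexes. Bosio and Meersseman [BM] transferred the torsion of simplicial complexes to intersections of real quadrics, which are in general not homogeneous.

The lattice quotient in Theorem 4 is the one by which Steinberg [St] defines torsion primes. When $p$ is not a torsion prime of $H$, the conclusion is classical [B$_1$, B$_2$]. Exceptional symmetric spaces were studied individually by Ishitoya and Toda [IT]. The proof in \S 6 uses only classical tools, and the criterion may be known to specialists, although we have no reference for it.

\begin{center}
\textbf{References}
\end{center}

\begin{enumerate}
\item[{[A]}] M. Amann, Computational complexity of topological invariants, Proc. Edinb. Math. Soc. 58 (2015), 27--32.

\item[{[AW]}] S. Aloff and N. Wallach, An infinite family of distinct 7--manifolds admitting positively curved Riemannian structures, Bull. Amer. Math. Soc. 81 (1975), 93--97.

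\item[{[B$_1$]}] A. Borel, Sur la cohomologie des espaces fibr\'{e}s principaux et des espaces homog\`{e}nes de groupes de Lie compacts, Ann. Math. 57 (1953), 115--207.

\item[{[B$_2$]}] A. Borel, Sous--groupes commutatifs et torsion des groupes de Lie compacts connexes, T\^{o}hoku Math. J. 13 (1961), 216--240.

\item[{[Ba]}] P. Baum, On the cohomology of homogeneous spaces, Topology 7 (1968), 15--38.

\item[{[BC]}] P. B\"{u}rgisser and F. Cucker, Counting complexity classes for numeric computations II: algebraic and semialgebraic sets, J. Complexity 22 (2006), 147--191.

\item[{[Be]}] S. Berkowitz, On computing the determinant in small parallel time using a small number of processors, Inform. Process. Lett. 18 (1984), 147--150.

\item[{[BGG]}] I. N. Bernstein, I. M. Gelfand and S. I. Gelfand, Schubert cells and cohomology of the spaces $G/P$, Russian Math. Surveys 28 (1973), 1--26.

\item[{[BM]}] F. Bosio and L. Meersseman, Real quadrics in $\mathbb{C}^n$, complex manifolds and convex polytopes, Acta Math. 197 (2006), 53--127.

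\item[{[BS]}] A. Borel and J. de Siebenthal, Les sous--groupes ferm\'{e}s de rang maximum des groupes de Lie clos, Comment. Math. Helv. 23 (1949), 200--221.

\item[{[Ca]}] H. Cartan, La transgression dans un groupe de Lie et dans un espace fibr\'{e} principal, Colloque de topologie (espaces fibr\'{e}s), Bruxelles, 1950, 57--71.

\item[{[CM]}] D. Collingwood and W. McGovern, Nilpotent orbits in semisimple Lie algebras, Van Nostrand Reinhold, 1993.

\item[{[D]}] M. Demazure, Invariants sym\'{e}triques entiers des groupes de Weyl et torsion, Invent. Math. 21 (1973), 287--301.

\item[{[DZ$_1$]}] H. Duan and X. Zhao, The Chow rings of generalized Grassmannians, Found. Comput. Math. 10 (2010), 245--274.

\item[{[DZ$_2$]}] H. Duan and X. Zhao, Schubert presentation of the cohomology ring of flag manifolds $G/T$, LMS J. Comput. Math. 18 (2015), 489--506.

\item[{[F]}] M. Franz, The cohomology rings of homogeneous spaces, J. Topol. 14 (2021), 1396--1447.

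\item[{[GL]}] A. Garv\'{\i}n and L. Lechuga, The computation of the Betti numbers of an elliptic space is a NP--hard problem, Topology Appl. 131 (2003), 235--238.

\item[{[GM]}] V. K. A. M. Gugenheim and J. P. May, On the theory and applications of differential torsion products, Mem. Amer. Math. Soc. 142, 1974.

\item[{[HMS]}] D. Husemoller, J. Moore and J. Stasheff, Differential homological algebra and homogeneous spaces, J. Pure Appl. Algebra 5 (1974), 113--185.

\item[{[HY]}] R. Hodges and H. Yin, The weight of three flags, arXiv: 2612.45309.

\item[{[IT]}] K. Ishitoya and H. Toda, On the cohomology of irreducible symmetric spaces of exceptional type, J. Math. Kyoto Univ. 17 (1977), 225--243.

\item[{[K]}] G. Kalai, Enumeration of $\Q$--acyclic simplicial complexes, Israel J. Math. 45 (1983), 337--351.

\item[{[L]}] T. Lam, A combinatorial rule for Schubert multiplication, arXiv: 2612.22673.

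\item[{[M]}] K. Mulmuley, A fast parallel algorithm to compute the rank of a matrix over an arbitrary field, Combinatorica 7 (1987), 101--104.

\item[{[MM]}] E. Mayr and A. Meyer, The complexity of the word problems for commutative semigroups and polynomial ideals, Adv. Math. 46 (1982), 305--329.

\item[{[Mu]}] H. Munkholm, The Eilenberg--Moore spectral sequence and strongly homotopy multiplicative maps, J. Pure Appl. Algebra 5 (1974), 1--50.

\item[{[O]}] A. L. Onishchik, Topology of transitive transformation groups, Johann Ambrosius Barth, Leipzig, 1994.

\item[{[S]}] A. Schrijver, Theory of linear and integer programming, Wiley, 1986.

\item[{[Sc]}] P. Scheiblechner, On the complexity of deciding connectedness and computing Betti numbers of a complex algebraic variety, J. Complexity 23 (2007), 359--379.

\item[{[St]}] R. Steinberg, Torsion in reductive groups, Adv. Math. 15 (1975), 63--92.

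\item[{[T]}] B. Totaro, Cheeger manifolds and the classification of biquotients, J. Differential Geom. 61 (2002), 397--451.

\item[{[V]}] R. Vakil, Murphy's law in algebraic geometry: badly--behaved deformation spaces, Invent. Math. 164 (2006), 569--590.
\end{enumerate}

\end{document}
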